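\documentclass[a4paper,reqno]{amsart}
\usepackage[left=2cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\im}{im}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sC}{\mathbb C}
\newcommand{\sD}{\mathbb D}
\newcommand{\sS}{\mathbb S}
\newcommand{\sT}{\mathbb T}
\newcommand{\sX}{\mathbb X}
\newcommand{\NAE}{\mathbb H}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
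\newcommand{\cl}[1]{\langle #1\rangle}

\title[The sandwich that cannot be tamed]{The sandwich that cannot be tamed:\\
1-in-3 versus not-all-equal lies beyond finitely homogeneous templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The promise problem 1-in-3 versus not-all-equal is tractable because linear equations over
the integers are sandwiched between its two templates. Barto proved that every finite
sandwich has an NP-hard constraint satisfaction problem, and raised the question of whether
this extends to reducts of finitely bounded homogeneous structures. We prove that it does.
In fact, the conclusion holds for all reducts of finitely homogeneous structures, and for
all $\omega$-categorical structures without the independence property. We first show, using
the recent theorem on 2-to-1 games with perfect completeness, that any sandwich which is not
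NP-hard carries non-zero solutions of linear equations over the reals. We then define an
equivalence for ternary relations, similar to the finitising equivalence of Brunar, Kozik,
Nagy, and Pinsker for digraphs, and deduce that in the structures considered these solutions have bounded
support. This in turn implies hardness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Promises and sandwiches}
The \emph{constraint satisfaction problem} $\CSP(\sA)$ of a relational structure $\sA$ asks
whether a given finite structure has a homomorphism to $\sA$. For finite $\sA$, it is in P or
NP-complete by the theorem of Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk}. In the \emph{promise}
problem $\PCSP(\sA,\sB)$, where $\sA$ maps to $\sB$, one only has to tell the inputs that map
to $\sA$ from those that do not even map to $\sB$~\cite{AGH,BBKO}. A basic example is given by
\[
\sT:=\big(\{0,1\};\{(1,0,0),(0,1,0),(0,0,1)\}\big),\qquad
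\NAE:=\big(\{0,1\};\{0,1\}^3\setminus\{(0,0,0),(1,1,1)\}\big).
\]
Their CSPs are 1-in-3-SAT and not-all-equal-SAT. Both are NP-complete, but Brakensiek and
Guruswami showed that $\PCSP(\sT,\NAE)$ is in P~\cite{BG21,BG19}.

The reason is an intermediate structure. We call $\sD=(D;R)$ a \emph{sandwich} if there are
homomorphisms $\sT\to\sD\to\NAE$. Any algorithm for $\CSP(\sD)$ then solves
$\PCSP(\sT,\NAE)$. The structure $(\mathbb Z;\,x+y+z=1)$ is a sandwich, as one sees by
sending the positive integers to $1$ and the others to $0$, and its CSP is in P.
Barto~\cite{Barto} proved that an infinite domain cannot be avoided here: the CSP of every
finite sandwich is NP-complete. Asimi and Barto~\cite{AB} later found further promise
problems with this behaviour.

\subsection{How much infinity?}
Between finite structures and the integers lie the \emph{$\omega$-categorical} structures,
whose automorphism groups have finitely many orbits on $n$-tuples for every $n$. Among them
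are the first-order reducts of finitely bounded homogeneous structures, for which Bodirsky
and Pinsker conjectured a complexity dichotomy (see~\cite{BPP,Book}). Immediately after
stating his theorem, Barto suggested that it might extend to these classes, possibly after a
change of the promise template~\cite[Section~1.3]{Barto}. Such an extension would show that
arithmetic cannot be replaced by structures that are finite up to symmetry.

\begin{example}\label{ex:magnitudes}
One may try to remember of the number $x-\frac13$ only its sign and how its absolute value
compares with others. This leads to the domain $\{+,-\}\times\mathbb Q$ and to the triples in
which one entry has the strictly largest second component, while the other two entries have
the opposite sign. The result is an $\omega$-categorical sandwich, via $1\mapsto(+,2)$ and
$0\mapsto(-,1)$.
\end{example}

Attempts of this kind succeed for other promise problems. Mottet~\cite{Mottet} constructed
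finite promise templates that have no tractable finite sandwich, but do have one in the scope
of the Bodirsky--Pinsker conjecture. Pinsker, Rydval, Sch\"obi, and Spiess~\cite{PRSS} showed
that every non-trivially tractable template in that scope plays such a role after a
modification. Hence Barto's theorem does not transfer for general reasons. Nor does its
proof, which uses cyclic polymorphisms~\cite{BK} and the pigeonhole principle on the domain.
To our knowledge, the question for $(\sT,\NAE)$ has remained open.

\subsection{Tameness \& the results}
We call an oligomorphic permutation group \emph{tame} if its orbits are determined by the
orbits on $k$-tuples for some fixed $k$, or if none of its invariant relations has the
independence property. Precise definitions are given in Section~\ref{sect:groups}.

\begin{theorem}\label{thm:main}
Let $\sD$ be a sandwich such that $\Aut(\sD)$ has a tame subgroup. Then $\CSP(\sD)$ is
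NP-hard.
\end{theorem}

This applies to Example~\ref{ex:magnitudes}. It also answers Barto's question for the entire
scope of the Bodirsky--Pinsker conjecture, with his original template, and for
pp-constructions in place of sandwiches.

\begin{corollary}\label{cor:BP}
Let $\sB$ be a countable structure which is homogeneous in a finite relational signature, or
$\omega$-categorical and without the independence property. Let $\sC$ be a first-order reduct
of $\sB$ with finite signature. If $\sC$ pp-constructs $(\sT,\NAE)$, then $\CSP(\sC)$ is
NP-hard. If $\sB$ is finitely bounded and homogeneous, then this problem is NP-complete.
\end{corollary}

Thus, unless $\mathrm P=\mathrm{NP}$, no tractable template in the scope of the conjecture
explains why $\PCSP(\sT,\NAE)$ is easy. The second class of structures in the corollary
includes all stable $\omega$-categorical structures.

Half of the proof needs no assumption on automorphisms. It shows that linear equations are
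present in every sandwich that is not hard. A \emph{cube} in $\sD$ is a homomorphism from a
finite power of $\sT$ to $\sD$. The \emph{closure} of a set is obtained by repeatedly adding
the third entry of any triple in $R$ whose other two entries are already present.

\begin{theorem}\label{thm:linear}
Let $\sD=(D;R)$ be any sandwich such that $R$ is invariant under permutations of its
coordinates. Then at least one of the following holds:
\begin{enumerate}
\item $\CSP(\sD)$ is NP-hard;
\item on the closure of the image of every cube, there is a non-zero real function $\varphi$
with $\varphi(x)+\varphi(y)+\varphi(z)=0$ for all triples $(x,y,z)\in R$ within that closure.
\end{enumerate}
\end{theorem}

The other half has a parallel in the \emph{finitising equivalence}, which Brunar, Kozik, Nagy, and
Pinsker~\cite{Sorrows} introduced in order to prove a hardness criterion for
$\omega$-categorical smooth digraphs. We define an analogue for ternary relations, and use it
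to show that tameness leaves very little room for the functions in item~(2).

All our NP-hardness statements rely on the theorem on 2-to-1 games with perfect completeness,
proved in the recent preprint~\cite{OpenAI} and stated here as Theorem~\ref{thm:games}.

\subsection{Outlook: wilder sandwiches?}
We do not settle the question for arbitrary $\omega$-categorical sandwiches. Tameness is used
only in Proposition~\ref{prop:bounded}, and it cannot be dropped there: the atomless Boolean
algebra, with the relation that holds on partitions of $1$ into three parts, violates the
conclusion of that proposition. This structure is hard for a different reason, since it maps
to $\sT$.

It would also be interesting to know whether every template in Corollary~\ref{cor:BP}
pp-constructs $K_3$, and whether the 4-to-1 theorem of Fei, Minzer, and Wang~\cite{FMW}
suffices for our results. The coupling in Proposition~\ref{prop:lists} is specific to fibres
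of size two.

\subsection{A guide to the paper}
Section~\ref{sect:prelims} fixes notation and states the four external theorems that we use.
Section~\ref{sect:lifting} derives Corollary~\ref{cor:BP} and explains the strategy.
Section~\ref{sect:finitising} develops our equivalence, and
Section~\ref{sect:lists} provides a hardness criterion. Section~\ref{sect:proof} proves
Theorems~\ref{thm:linear} and~\ref{thm:main}. Three lemmata that follow standard patterns are
proved in the appendix.

\section{Preliminaries}\label{sect:prelims}

\subsection{Relational structures}
We write $[n]:=\{1,\dots,n\}$. Index sets $N,N'$ are finite. For a function $f$ on $A^N$ and
a map $\pi\colon N\to N'$, the \emph{minor} $f^\pi$ is the function on $A^{N'}$ given by
$f^\pi(x):=f(x\circ\pi)$. Minors of homomorphisms $\sA^N\to\sD$ are again homomorphisms. We
call $\pi$ \emph{2-to-1} if all its fibres have at most two elements.

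A \emph{pp-power} of $\sC$ is a structure on some $C^e$ whose relations are definable in
$\sC$ by primitive positive formulae. Its CSP reduces to $\CSP(\sC)$ in polynomial time. The
structure $\sC$ \emph{pp-constructs} $(\sT,\NAE)$ if some pp-power of $\sC$ is a sandwich;
see~\cite[Section~2.2]{Barto} for the equivalence with the iterated definition. A ternary
structure is \emph{symmetric} if its relation is invariant under permutations of the
coordinates.

We identify $\{0,1\}^N$ with the set of subsets of $N$. A cube in $(D;R)$ is then a map
$w\colon 2^N\to D$ such that $(w(X),w(Y),w(Z))\in R$ whenever $X,Y,Z$ partition $N$, with
empty parts allowed. Its minors are given by $w^\pi(X)=w(\pi^{-1}(X))$.

\subsection{Permutation groups}\label{sect:groups}
A permutation group $\Omega$ on $D$ is \emph{oligomorphic} if it has finitely many orbits on
$D^n$ for every $n$. The pointwise stabiliser of a finite set then has finitely many orbits
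on $D$.

The group is \emph{$k$-ary} if two tuples of equal length lie in the same orbit whenever, for
every choice of at most $k$ positions, the corresponding subtuples do. A relation
$E\subseteq D^p\times D^q$ \emph{shatters} $F\subseteq D^p$ if every subset of $F$ has the
form $\{x\in F\mid(x,y)\in E\}$ for some $y\in D^q$. The group is \emph{dependent} if no
$\Omega$-invariant relation shatters arbitrarily large finite sets. It is \emph{tame} if it
is oligomorphic, and moreover dependent or $k$-ary for some $k\geq1$.

\subsection{Influences}
Let $\mu$ be a probability distribution on a finite set $\Sigma$, and let
$f\colon\Sigma^N\to[0,1]$. Write $f=\sum_{T\subseteq N}f_T$ for the orthogonal
(Efron--Stein) decomposition of $f$ in $L^2(\mu^N)$. It only depends on the values of $f$ on
the support of $\mu^N$. Set
\[
\Inf_i^{\leq\ell}(f):=\sum_{T\ni i,\ |T|\leq\ell}\|f_T\|_2^2 ,
\qquad\text{so that}\qquad \sum_{i\in N}\Inf_i^{\leq\ell}(f)\leq\ell .
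\]
We say that $f$ is \emph{$\ell$-regular} (for $\mu$) if $\Inf_i^{\leq\ell}(f)\leq1/\ell$ for
all $i$. This condition becomes stronger as $\ell$ grows. For $W\subseteq N$ and
$x\in\Sigma^W$, let $f|_x$ be the function on $\Sigma^{N\setminus W}$ obtained by fixing the
coordinates in $W$ to $x$. Conditioning on these coordinates gives
$\E[f\mid W]=\sum_{T\subseteq W}f_T$. Therefore, for $J\subseteq W$,
\begin{equation}\label{eq:conditioning}
\big\|\E[f\mid W]-\E[f\mid J]\big\|_2^2\leq\sum_{i\in W\setminus J}\Inf_i^{\leq|W|}(f).
\end{equation}

\subsection{Four external theorems}
A \emph{2-to-1 game} consists of vertex sets $U,V$, label sets $L,L'$, and a non-empty
multiset of constraints $(u,v,\pi)$, where $u\in U$, $v\in V$, and $\pi\colon L\to L'$ is
2-to-1. A labelling satisfies $(u,v,\pi)$ if $\pi$ sends the label of $u$ to that of $v$. The
\emph{value} of the game is the largest fraction of constraints satisfied by one labelling.

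\begin{theorem}[\cite{OpenAI}]\label{thm:games}
For every rational $\delta\in(0,1)$, there are fixed finite label sets for which it is
NP-hard to distinguish 2-to-1 games of value $1$ from those of value at most $\delta$.
\end{theorem}

An \emph{$r$-family} in a finite linearly ordered set is a sequence of $r$ pairwise disjoint
non-empty subsets, listed by increasing minimum. A \emph{subfamily} of it is a family whose
members are unions of its members. The following is the Graham--Rothschild theorem for a
one-letter alphabet.

\begin{theorem}[\cite{GR}]\label{thm:GR}
For all $k\leq r$ and $q$, there is $n$ such that for every $q$-colouring of the $k$-families
in a linearly ordered set of size at least $n$, some $r$-family has all its $k$-subfamilies
of the same colour.
\end{theorem}

Fix an orthonormal basis $1,\chi_1,\chi_2,\dots$ of $L^2(\mu)$. Every function on $\Sigma^N$
is then given, on the support of $\mu^N$, by a polynomial $Q$ in the quantities
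$\chi_a(x_i)$, where each monomial involves each $i$ at most once. Let $Q^{(\gamma)}$ arise
from $Q$ by multiplying the monomials of degree $d$ by $(1-\gamma)^d$. We use the invariance
principle of Mossel, O'Donnell, and Oleszkiewicz in the following form.

\begin{theorem}[{\cite[Section~3]{MOO}}]\label{thm:MOO}
For all $\mu$ and $\gamma,\eta\in(0,1)$, there is $\ell$ such that the following holds for
the polynomial $Q$ of every $\ell$-regular $f\colon\Sigma^N\to[0,1]$. When evaluated at
independent standard Gaussians, $Q^{(\gamma)}$ has $L^2$-distance at most $\eta$ from its
truncation to $[0,1]$.
\end{theorem}

The last tool is a reverse H\"older inequality of Chen, Dafnis, and Paouris.

\begin{theorem}[{\cite[Theorem~1]{CDP}}]\label{thm:CDP}
Let $G_1,\dots,G_q$ be jointly Gaussian vectors, each of them standard. Suppose that all
eigenvalues of their joint covariance matrix are at least $p\in(0,1)$. Then
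$\E\prod_jF_j(G_j)\geq\prod_j\big(\E\,F_j(G_j)^p\big)^{1/p}$ for all non-negative measurable
$F_j$.
\end{theorem}

\section{From Finite to Infinite Sandwiches}\label{sect:lifting}

\subsection{Reducts}
\begin{proof}[Proof of Corollary~\ref{cor:BP} from Theorem~\ref{thm:main}]
The group $\Aut(\sB)$ is oligomorphic. If $\sB$ is homogeneous with relations of arity at
most $k$, where $k\geq2$, then the group is $k$-ary. In the other case it is dependent,
because its invariant relations are exactly the first-order definable ones. All three
properties pass to the componentwise action on $B^e$, and this action preserves every
pp-power of $\sC$ on $B^e$. Theorem~\ref{thm:main} thus applies to the pp-power which is a
sandwich. Finally, CSPs of reducts of finitely bounded structures are in NP
(see~\cite{Book}).
\end{proof}

\subsection{The finitising equivalence revisited}
Given a digraph and an oligomorphic group of automorphisms, the authors of~\cite{Sorrows}
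construct an equivalence with three properties. It is invariant under the group. Modulo the
equivalence, a vertex and an adjacent orbit determine the neighbour in that orbit. Lastly,
every weakly connected component has only finitely many classes. The last property holds
because vertices of a component which are moved to each other by the stabiliser of one of its
vertices are equivalent.

For a ternary relation, we let two entries of a triple determine the third one. Components
correspond to closures, and two elements are declared equivalent if no solution of the
equations $x+y+z=0$ separates them. A similar stabiliser argument then applies. To prove
hardness we need more than finiteness, namely a bound for cubes that does not depend on their
dimension. We obtain it from Theorem~\ref{thm:GR}. This use of Ramsey theory is modelled on
Macpherson's proof that finitely homogeneous structures interpret no infinite
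group~\cite{Mac}.

\subsection{Structure of the proof}
We call a coordinate of a cube \emph{active} if switching it changes the equivalence class.
The proof distinguishes two cases. In each of them we attach short lists of coordinates to
homomorphisms, in a way that is compatible with minors.
\begin{itemize}
\item If every cube has an active coordinate, then the active coordinates form the lists.
They are short by Proposition~\ref{prop:bounded}.
\item If some cube has no active coordinate, then some finite part $\sS$ of $\sD$ carries no
non-zero solution. We show that homomorphisms $\sS^N\to\NAE$ are then governed by few
influential coordinates, and these form the lists.
\end{itemize}
The second case follows the analytic method of~\cite{MOO,Mossel,DMR}. The role of linear
embeddings of a relation as the obstruction to that method is familiar from~\cite{BKM}.
Influences under 2-to-1 minors have also been studied for Boolean promise problems
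in~\cite{BM}.

\section{Finitising Ternary Relations}\label{sect:finitising}

Throughout this section, $\sD=(D;R)$ is a symmetric ternary structure.

\subsection{The equivalence}
A set $B\subseteq D$ is \emph{closed} if $(x,y,z)\in R$ and $x,y\in B$ imply $z\in B$. Let
$\cl A$ be the smallest closed set containing $A$. A \emph{solution} on a set $B$ is a
function $\varphi\colon B\to\mathbb R$ with $\varphi(x)+\varphi(y)+\varphi(z)=0$ for all
$(x,y,z)\in R\cap B^3$. The set on which two solutions on $\cl A$ agree is closed. Hence
\emph{a solution on $\cl A$ is determined by its values on $A$}.

\begin{definition}
For $A\subseteq D$, let $\alpha_A$ be the equivalence on $\cl A$ which relates $x$ and $y$ if
$\varphi(x)=\varphi(y)$ for all solutions $\varphi$ on $\cl A$.
\end{definition}

\begin{lemma}\label{lem:finitises}
Let $\Omega\leq\Aut(\sD)$ and $A\subseteq D$.
\begin{enumerate}[label=A\arabic*)]
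\item Every $g\in\Omega$ maps $\alpha_A$ to $\alpha_{g(A)}$.
\item If two triples of $R$ within $\cl A$ are $\alpha_A$-equivalent in two positions, then
they are so in the third.
\item If $g\in\Omega$ fixes $A$ pointwise, then $(x,g(x))\in\alpha_A$ for all $x\in\cl A$. In
particular, if $\Omega$ is oligomorphic and $A$ is finite, then $\alpha_A$ has finitely many
classes.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two items are immediate. In the third, $g$ maps $\cl A$ onto itself. If $\varphi$
is a solution on $\cl A$, then so is $\varphi\circ g$. The two agree on $A$, and are
therefore equal. Thus every orbit of the pointwise stabiliser of $A$ on $\cl A$ lies within
one class.
\end{proof}

\subsection{The equivalence on cubes}
Let $w\colon2^N\to D$ be a cube, and write $\cl w:=\cl{\im w}$. The \emph{coefficients} of a
solution $\varphi$ on $\cl w$ are the numbers
$a_i:=\varphi(w(\{i\}))-\varphi(w(\emptyset))$. We put $a(X):=\sum_{i\in X}a_i$. For disjoint
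$X,Y\subseteq N$ and $Z:=N\setminus(X\cup Y)$, we have
\begin{equation}\label{eq:union}
(w(X),w(Y),w(Z))\in R\quad\text{and}\quad(w(Z),w(\emptyset),w(X\cup Y))\in R .
\end{equation}
It follows by induction that $\varphi(w(X))=\varphi(w(\emptyset))+a(X)$. The partition
$\emptyset,\emptyset,N$ now gives
\begin{equation}\label{eq:affine}
\varphi(w(X))=a(X)-\tfrac13a(N).
\end{equation}

\begin{definition}
A coordinate $i\in N$ is \emph{active} in $w$ if $w(\{i\})$ and $w(\emptyset)$ are not
$\alpha_{\im w}$-equivalent, that is, if $a_i\neq0$ for some solution on $\cl w$. We denote
the set of active coordinates by $I(w)$. The cube is \emph{inert} if $I(w)=\emptyset$.
\end{definition}

By~\eqref{eq:affine}, a cube is inert if and only if zero is the only solution on $\cl w$.
Moreover, its image meets at most $2^{|I(w)|}$ classes.

\begin{lemma}\label{lem:minors}
If $\pi\colon N\to N'$ is injective on $I(w)$, then $\pi(I(w))\subseteq I(w^\pi)$.
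\end{lemma}

\begin{proof}
Let $i\in I(w)$, and take a solution on $\cl w$ with $a_i\neq0$. It restricts to a solution
on $\cl{w^\pi}\subseteq\cl w$, whose coefficient at $\pi(i)$ is $a(\pi^{-1}(\pi(i)))$. This
equals $a_i$, since no other coordinate in that fibre is active.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $\Aut(\sD)$ has a tame subgroup $\Omega$, then there is $M$ such that $|I(w)|\leq M$ for
all cubes $w$ in $\sD$.
\end{proposition}

\begin{proof}
We first choose two numbers $k\leq r$. If $\Omega$ is $k$-ary, set $r:=k+1$. Otherwise
$\Omega$ is dependent. We then set $k:=2$, and choose $r\geq2$ so that no orbit of $\Omega$ on
$D^3$, viewed as a subset of $D\times D^2$, shatters a set of size $r-1$. This is possible
because there are finitely many such orbits. Let $q$ be the number of orbits on
$2^k$-tuples, and let $n$ be given by Theorem~\ref{thm:GR}. We claim that $M:=2n$ works.

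Suppose that $|I(w)|>2n$. A real vector space is not a finite union of proper subspaces, so
some solution $\varphi$ on $\cl w$ has $a_i\neq0$ for all $i\in I(w)$. After a change of sign
if necessary, $a_i>0$ for all $i$ in some set $P$ of size $n$. Order $P$ linearly, and colour
each $k$-family $(C_1,\dots,C_k)$ in $P$ by the orbit of the tuple
\[
\Big(w\big(\textstyle\bigcup_{j\in X}C_j\big)\Big)_{X\subseteq[k]} .
\]
Let $(B_1,\dots,B_r)$ be an $r$-family whose $k$-subfamilies all have the same colour. Note
that $a(B_j)>0$ for all $j$. Write $o:=w(\emptyset)$ and $b_j:=w(B_j)$.

\medskip
\textbf{Case 1.} \emph{$\Omega$ is $k$-ary.} Set $U:=B_1\cup\dots\cup B_k$ and
$U':=U\cup B_{k+1}$, and consider the tuples
\[
(o,b_1,\dots,b_k,w(U))\quad\text{and}\quad(o,b_1,\dots,b_k,w(U')).
\]
Any choice of at most $k$ positions either misses the last position, or misses the position
of some $b_j$. In the first situation, the two subtuples are equal. In the second, replace
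$B_j$ in $(B_1,\dots,B_k)$ by $B_j\cup B_{k+1}$. This does not change any minimum, so it
yields a $k$-subfamily, which has the same colour as $(B_1,\dots,B_k)$. Hence some element of
$\Omega$ fixes $o$ and all $b_i$ with $i\in[k]\setminus\{j\}$, and sends $w(U)$ to $w(U')$.

As $\Omega$ is $k$-ary, the two tuples lie in the same orbit. That is, some $g\in\Omega$
fixes $A:=\{o,b_1,\dots,b_k\}$ pointwise and sends $w(U)$ to $w(U')$. By~\eqref{eq:union},
$w(U)\in\cl A$. Since $\varphi$ restricts to a solution on $\cl A$, item A3) of
Lemma~\ref{lem:finitises} gives $\varphi(w(U))=\varphi(w(U'))$. By~\eqref{eq:affine}, this
means $a(B_{k+1})=0$, a contradiction.

\medskip
\textbf{Case 2.} \emph{$\Omega$ is dependent.} For a $2$-subfamily $(C_1,C_2)$, let
$O_{\mathrm{out}}$ be the orbit of $(w(C_2),o,w(C_1))$, and let $O_{\mathrm{in}}$ be the
orbit of $(w(C_2),o,w(C_1\cup C_2))$. These orbits do not depend on the subfamily.

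We show that they are distinct. Otherwise, some $g\in\Omega$ fixes $b_2$ and $o$, and sends
$b_1$ to $w(B_1\cup B_2)$. By~\eqref{eq:union}, there is $z$ with $(b_1,b_2,z)\in R$ and
$(z,o,g(b_1))\in R$. Applying powers of $g$ gives, for all $j\geq0$,
\[
(g^j(b_1),b_2,g^j(z))\in R\quad\text{and}\quad(g^j(z),o,g^{j+1}(b_1))\in R .
\]
By induction, all these elements lie in $\cl A\subseteq\cl w$, where $A:=\{o,b_1,b_2\}$.
Moreover,
\[
\varphi(g^{j+1}(b_1))-\varphi(g^j(b_1))=\varphi(b_2)-\varphi(o)=a(B_2)>0 .
\]
So $\alpha_A$ has infinitely many classes, contrary to item A3).

Now let $F\subseteq\{2,\dots,r\}$, and put $Y:=B_1\cup\bigcup_{j\in F}B_j$. For $j\in F$, the
subfamily $(Y\setminus B_j,B_j)$ shows that $(b_j,o,w(Y))\in O_{\mathrm{in}}$. For
$j\in\{2,\dots,r\}\setminus F$, the subfamily $(Y,B_j)$ shows that
$(b_j,o,w(Y))\in O_{\mathrm{out}}$. Hence $b_2,\dots,b_r$ are distinct and shattered by
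$O_{\mathrm{in}}$, contradicting the choice of $r$.
\end{proof}

\section{Short Lists}\label{sect:lists}

Both cases of the proof end with the same criterion. It is a variant, for 2-to-1 maps, of the
injective hardness condition of Banakh and Kozik~\cite{BanKoz}, and its proof uses Khot's
smoothing of label cover~\cite{Khot}.

\begin{definition}
Let $\sA$ be finite, and let $\sD$ have the same finite signature. We say that $(\sA,\sD)$
\emph{has short lists} if there is $M$, and for every homomorphism $f\colon\sA^N\to\sD$ a set
$\Lambda(f)\subseteq N$ of size at most $M$, such that
$\pi(\Lambda(f))\cap\Lambda(f^\pi)\neq\emptyset$ for every 2-to-1 map $\pi$ on $N$ that is
injective on $\Lambda(f)$.
\end{definition}

\begin{lemma}\label{lem:hardness}
If $\sA\to\sD$ and $(\sA,\sD)$ has short lists, then $\CSP(\sD)$ is NP-hard.
\end{lemma}

The proof is in Appendix~\ref{app:hardness}.

\section{The Main Proof}\label{sect:proof}

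\subsection{The inert case}
We begin with two analytic lemmata, proved in Appendices~\ref{app:regularity}
and~\ref{app:gauss}. Item~(1) of the first one is a version of the regularity lemma
in~\cite{Jones}.

\begin{lemma}\label{lem:regularity}
Let $\mu$ be a distribution on a finite set $\Sigma$.
\begin{enumerate}
\item For all $\ell$ and $\delta>0$, there is $b$ such that every
$f\colon\Sigma^N\to[0,1]$ has a set $W\subseteq N$ with $|W|\leq b$ for which $f|_x$ is
$\ell$-regular with probability at least $1-\delta$ over $x\sim\mu^W$.
\item For all $\ell,b$ and $\eta>0$, there is $\ell'$ with the following property. If
$f\colon\Sigma^N\to[0,1]$ is $\ell'$-regular, $|W|\leq b$, and $x$ lies in the support of
$\mu^W$, then $f|_x$ is $\ell$-regular and $|\E f|_x-\E f|\leq\eta$.
\end{enumerate}
\end{lemma}

A distribution on $\Sigma^q$ is \emph{non-degenerate} if, whenever a sum
$\varphi_1(x_1)+\dots+\varphi_q(x_q)$ of real functions is constant on its support, each
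$\varphi_j$ is constant on the support of the $j$-th marginal. For $q=2$, this says that the
support is a connected bipartite graph between the supports of the two marginals. We then
also call the distribution \emph{connected}.

\begin{lemma}\label{lem:gauss}
Let $q\in\{2,3\}$, let $\rho$ be a non-degenerate distribution on $\Sigma^q$, and let
$\varepsilon>0$. There are $\ell$ and $c>0$ such that the following holds. Suppose that each
of $f_1,\dots,f_q\colon\Sigma^N\to\{0,1\}$ is $\ell$-regular and has mean at least
$\varepsilon$, for the corresponding marginal of $\rho$. Then, under $\rho^N$,
\[
\Prob(f_1=f_2=1)\geq c\quad\text{if }q=2,\qquad\qquad
\Prob(f_1=f_2=f_3)\geq c\quad\text{if }q=3 .
\]
\end{lemma}

\begin{center}
\fbox{\parbox{0.93\textwidth}{For the rest of this subsection, fix a finite symmetric
structure $\sS=(S;R)$ and an inert cube $w\colon2^{[m]}\to S$ in $\sS$ with $\cl w=S$. Let
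$\rho_0$ be the distribution of $(w(X),w(Y),w(Z))$, where each element of $[m]$ is put into
one of $X,Y,Z$ uniformly and independently. It is invariant under permutations of the three
positions, and we denote its marginal by $\mu$.}}
\end{center}

The distribution $\rho_0$ may well be degenerate, since a power of $\sT$ has many solutions.
We first deform it into a non-degenerate one, changing one marginal at a time.

\begin{lemma}\label{lem:chain}
There are distributions $\rho_0,\rho_1,\dots,\rho_r$ on $R$ such that
\begin{enumerate}
\item the projection of each $\rho_i$ to any two positions is connected;
\item $\rho_i$ and $\rho_{i+1}$ have the same marginal in at least two of the three positions;
\item $\rho_r$ is non-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~(1) holds for $\rho_0$, because every subset of $[m]$ is disjoint from $\emptyset$.
Suppose that $\rho_i$ has been constructed. Let $E$ be its support, and let $S_1,S_2,S_3$ be
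the supports of its marginals. The supports will only grow, so each $S_j$ contains $\im w$.

Assume that some triple $e=(x,y,z)\in R\setminus E$ has two entries in the corresponding
supports, say $x\in S_1$ and $y\in S_2$. By~(1), the bipartite graph on the first two
positions contains a path from $x$ to $y$, necessarily of odd length. Lift its edges to
triples $e_1,\dots,e_{2h+1}\in E$. For a small $\varepsilon>0$, subtract $\varepsilon$ from
the masses of $e_1,e_3,\dots,e_{2h+1}$, and add $\varepsilon$ to the masses of
$e,e_2,\dots,e_{2h}$. The resulting distribution $\rho_{i+1}$ has support $E\cup\{e\}$, and
its first two marginals are those of $\rho_i$. It satisfies~(1), since each new edge of one of
the three bipartite graphs contains an old vertex.

The process stops when no such triple is left. By the symmetry of $R$, the set
$S_1\cap S_2\cap S_3$ is then closed. It therefore equals $S$, and it follows that $E=R$.

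To prove~(3), suppose that $\varphi_1(x)+\varphi_2(y)+\varphi_3(z)$ is constant on $R$.
Comparing $(x,y,z)$ with $(y,x,z)$ shows that $\varphi_1-\varphi_2$ takes the same value at
$x$ and at $y$. By~(1), it is constant, and likewise so is $\varphi_1-\varphi_3$. Hence
$\varphi_1$ differs by a constant from a solution on $S$. As $w$ is inert, this solution is
zero.
\end{proof}

Call functions $f_1,f_2,f_3\colon S^N\to\{0,1\}$ \emph{compatible} if
$f_1(x)=f_2(y)=f_3(z)$ holds for no triple $(x,y,z)$ in the relation of $\sS^N$. If
$W\subseteq N$ and $(x,y,z)$ is in the relation of $\sS^W$, then $f_1|_x,f_2|_y,f_3|_z$ are
again compatible.

\begin{proposition}\label{prop:sturdy}
For every $\delta>0$, there is $\ell$ such that among any three compatible functions which
are $\ell$-regular for $\mu$, one has mean at most $\delta$ and one has mean at least
$1-\delta$.
\end{proposition}

\begin{proof}
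We prove the following statement by downward induction on $i$.
\begin{itemize}
\item[$(*)_i$] For every $\varepsilon>0$, there is $\ell$ such that there are no compatible
$f_1,f_2,f_3$ each of which is $\ell$-regular and has mean in $[\varepsilon,1-\varepsilon]$
for the corresponding marginal of $\rho_i$.
\end{itemize}
For $i=r$, this follows from Lemma~\ref{lem:gauss} with $q=3$. Assume $(*)_{i+1}$, and say
that $\rho_i$ and $\rho_{i+1}$ share their first two marginals. Given $\varepsilon$, choose
constants in the following order.
\begin{itemize}
\item Obtain $\ell_0$ and $c\leq\varepsilon/2$ from Lemma~\ref{lem:gauss}, applied to
$\varepsilon/2$ and the projection of $\rho_{i+1}$ to the first two positions.
\item Obtain $\ell_1\geq\ell_0$ from $(*)_{i+1}$, applied to $c$.
\item Obtain $b$ from Lemma~\ref{lem:regularity}(1), applied to $\ell_1$, to $1/2$, and to
the third marginal of $\rho_{i+1}$.
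\item Obtain $\ell$ from Lemma~\ref{lem:regularity}(2), applied to $\ell_1,b,\varepsilon/2$
and to each of the first two marginals.
\end{itemize}
Suppose that $f_1,f_2,f_3$ violate $(*)_i$ for this $\ell$. From now on, all means and
regularity refer to $\rho_{i+1}$. There are a set $W$ of size at most $b$ and a point
$(x,y,z)$ in the support of $\rho_{i+1}^W$ such that $f_3|_z$ is $\ell_1$-regular. The entries
of $x$ and $y$ lie in the supports of the two unchanged marginals. So $f_1|_x$ and $f_2|_y$
are $\ell_1$-regular, with means in $[\varepsilon/2,1-\varepsilon/2]$. Apply
Lemma~\ref{lem:gauss} to these two functions, and also to their negations. With probability
at least $c$ they are both $1$, and with probability at least $c$ they are both $0$. By
compatibility, the mean of $f_3|_z$ lies in $[c,1-c]$. The three restrictions thus violate
$(*)_{i+1}$, which completes the induction.

Now let three compatible functions be sufficiently regular for $\mu$, and suppose that all
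their means exceed $\delta$. By Lemma~\ref{lem:gauss}, any two of them are simultaneously $1$
with probability at least some $c=c(\delta)>0$ under $\rho_0^N$. So all means are at most
$1-c$, contradicting $(*)_0$. Applying this to the negated functions gives the other half of
the statement.
\end{proof}

It remains to compare a function with its minors. The difficulty is that a minor only sees
inputs which are constant on the fibres of $\pi$, and these are atypical for the original
function. For fibres of size two, such an input can be completed to a triple of the relation
by two typical inputs.

\begin{proposition}\label{prop:lists}
The pair $(\sS,\NAE)$ has short lists.
\end{proposition}

\begin{proof}
\emph{The lists.} Set $\delta:=1/1000$. Let $\ell$ be given by
Proposition~\ref{prop:sturdy}, and let $b\geq1$ be given by Lemma~\ref{lem:regularity}(1)
for $\mu,\ell,\delta$. For each homomorphism $f\colon\sS^N\to\NAE$, fix a set $J(f)$ of size
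at most $b$ as in that lemma. With $\tau:=\delta^2/(4b)$, define
\[
\Lambda(f):=J(f)\cup\{i\in N\mid\Inf_i^{\leq4b}(f)>\tau\}.
\]
Then $|\Lambda(f)|\leq b+4b/\tau$.

For $s\in\{0,1\}$, call $x\in S^{J(f)}$ \emph{$s$-sure} for $f$ if
$\Prob(f|_x=s)\geq1-\delta$, and \emph{$s$-leaning} if $\Prob(f|_x=s)\geq1/2$. Draw $(x,y,z)$
from $\rho_0^{J(f)}$. The functions $f|_x,f|_y,f|_z$ are compatible, and with probability at
least $1-3\delta$ they are all $\ell$-regular. In that event, by
Proposition~\ref{prop:sturdy}, one of $x,y,z$ is $0$-sure and another is $1$-sure. The
remaining one is $0$-leaning or $1$-leaning. Since $\rho_0$ is invariant under permutations,
we obtain:
\begin{enumerate}[label=(\alph*)]
\item for both values of $s$, the point $x$ is $s$-sure with probability at least
$(1-3\delta)/3\geq1/4$;
\item for some value of $s$, the point $y$ is $s$-sure and $z$ is $s$-leaning with
probability at least $(1-3\delta)/12\geq1/13$.
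\end{enumerate}

\emph{The coupling.} Let $\pi\colon N\to N'$ be 2-to-1. We construct random $X\in S^{N'}$ and
$Y,Z\in S^N$, independently over the fibres of $\pi$. Over $j\in N'$ with an empty fibre,
draw $X_j$ from $\mu$. If the fibre is $\{i\}$, draw $(X_j,Y_i,Z_i)$ from $\rho_0$. If it is
$\{i,i'\}$, we use the following distribution on five bits.
\[
\begin{array}{c|ccccc}
x&1&0&0&0&0\\
yy'&00&00&11&01&10\\
zz'&00&11&00&10&01\\\hline
\text{probability}&3/9&1/9&1/9&2/9&2/9
\end{array}
\]
Both $(x,y,z)$ and $(x,y',z')$ are uniform on the relation of $\sT$. The bits $y,y'$ are
independent, as the pair takes the values $00,01,10,11$ with probabilities
$\frac49,\frac29,\frac29,\frac19$. The same holds for $z,z'$. Take $m$ independent copies,
read them as five subsets of $[m]$, and apply $w$ to obtain $X_j,Y_i,Y_{i'},Z_i,Z_{i'}$.

Altogether, $X$ has distribution $\mu^{N'}$, each of $Y$ and $Z$ has distribution $\mu^N$,
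and $(X_{\pi(i)},Y_i,Z_i)$ has distribution $\rho_0$ for every $i$. In particular, for
$g:=f^\pi$,
\begin{equation}\label{eq:never}
g(X),\ f(Y),\ f(Z)\ \text{ are never all equal.}
\end{equation}

\emph{Consistency.} Suppose that $\pi$ is injective on $\Lambda(f)$, but
$\pi(\Lambda(f))\cap\Lambda(g)=\emptyset$. Write $J:=J(f)$, and set
$K:=\pi(J)\cup J(g)$ and $W:=\pi^{-1}(K)$. Then $|W|\leq4b$, and our two assumptions give
$W\cap\Lambda(f)=J$. By~\eqref{eq:conditioning},
\begin{equation}\label{eq:close}
\big\|\E[f\mid W]-\E[f\mid J]\big\|_2\leq\sqrt{4b\tau}=\delta .
\end{equation}
Take $s$ as in~(b) for $f$. Let $\mathcal A$ be the event that $Y_J$ is $s$-sure for $f$,
that $Z_J$ is $s$-leaning for $f$, and that $X_{J(g)}$ is $s$-sure for $g$. The coordinates
in $J$ lie in distinct fibres, and none of these fibres lies over $J(g)$. So $(Y_J,Z_J)$ is
distributed as in~(b), and is independent of $X_{J(g)}$. By~(b) for $f$ and~(a) for $g$, we
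get $\Prob(\mathcal A)\geq1/52$.

The definition of sureness, together with the distributions of $X$ and $Y$, gives
\[
\Prob(\mathcal A\text{ and }g(X)\neq s)\leq\delta,\qquad
\Prob(\mathcal A\text{ and }f(Y)\neq s)\leq\delta .
\]
The event $\mathcal A$ is determined by the random choices over $K$, and $Z_{N\setminus W}$
is independent of these choices. Using~\eqref{eq:close}, we obtain
\[
\Prob(\mathcal A\text{ and }f(Z)=s)
=\E\big[1_{\mathcal A}\,\Prob(f(Z)=s\mid Z_W)\big]
\geq\E\big[1_{\mathcal A}\,\Prob(f(Z)=s\mid Z_J)\big]-\delta
\geq\tfrac1{104}-\delta .
\]
Hence $g(X)=f(Y)=f(Z)=s$ with probability at least $\frac1{104}-3\delta>0$. This
contradicts~\eqref{eq:never}.
\end{proof}

\subsection{Linearity}
\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose that item~(2) fails, so that $\sD$ has an inert cube $w$. Call a finite set
$S\supseteq\im w$ \emph{generated} if it is the closure of $\im w$ in the substructure
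induced on $S$. The generated sets form a directed family whose union is $\cl w$. A solution
on a generated set $S$ is determined by its restriction to $\im w$. Let $L_S$ be the vector
space of these restrictions.

The spaces $L_S$ have finite dimension and shrink as $S$ grows. Choose $S$ with $L_S$ of
least dimension. Every element of $L_S$ then extends uniquely to a solution on each larger
generated set, and hence to a solution on $\cl w$. As $w$ is inert, $L_S=0$. So the
substructure $\sS$ induced on $S$ satisfies the assumptions of the previous subsection.

By Proposition~\ref{prop:lists}, $(\sS,\NAE)$ has short lists. Composition with a fixed
homomorphism $\sD\to\NAE$ commutes with taking minors, so $(\sS,\sD)$ has short lists too.
Lemma~\ref{lem:hardness} yields item~(1).
\end{proof}

\subsection{Putting the cases together}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace $R$ by the set of those triples all of whose permutations lie in $R$. The new
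structure is a symmetric sandwich, it is preserved by the tame group, and its CSP reduces to
the original one. We may therefore assume that $\sD$ is symmetric.

If some cube is inert, then $\CSP(\sD)$ is NP-hard by Theorem~\ref{thm:linear}. Otherwise,
set $\Lambda(w):=I(w)$ for every cube $w$. These sets are non-empty, and their size is bounded
by Proposition~\ref{prop:bounded}. By Lemma~\ref{lem:minors}, they witness that $(\sT,\sD)$
has short lists. Lemma~\ref{lem:hardness} shows that $\CSP(\sD)$ is NP-hard in this case as
well.
\end{proof}

\appendix
\section{Deferred Proofs}

\subsection{Proof of Lemma~\ref{lem:hardness}}\label{app:hardness}
Let $M\geq1$ bound the size of the lists, and set $t:=M^2$. We reduce from the problem in
Theorem~\ref{thm:games} with $\delta:=1/(4M^2)$.

From a given game we build a second one. It has one constraint for each sequence of $t$
original constraints $(u_j,v_j,\pi_j)$ and each position $s\in[t]$. The left vertex of this
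constraint is $u=(u_1,\dots,u_t)$, with label set $L^t$. Its right vertex $v$ consists of $s$
and the tuple obtained from $u$ by replacing $u_s$ with $v_s$, and has label set
$L^{s-1}\times L'\times L^{t-s}$. Its map $\Pi$ applies $\pi_s$ in position $s$ and leaves the
other positions unchanged, so it is 2-to-1. The new game has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If the original game has value $1$, then so does the new one: label componentwise.
\item The value of the new game is at most that of the original game. Indeed, fix $s$ and the
constraints in the other positions. A labelling of the new game then induces one of the
original game, through the $s$-th components of the labels. Now average over the fixed data.
\item For each left vertex $u$ and each $\Lambda\subseteq L^t$ of size at most $M$, the map
$\Pi$ is injective on $\Lambda$ for at least half of the constraints at $u$. Indeed, $s$ is
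uniform given $u$, and two distinct labels can only be identified if $s$ is the unique
position in which they differ. So injectivity fails with probability at most
$\binom M2/t\leq1/2$.
\end{enumerate}

Let $\sX$ be the following structure, which has polynomial size. Take a copy of $\sA^{L_z}$
for every vertex $z$ of the new game, where $L_z$ is its label set. For every constraint
$(u,v,\Pi)$ and every $x\in A^{L_v}$, identify $x$ in the copy of $v$ with $x\circ\Pi$ in the
copy of $u$.

If the original game has value $1$, then by~(i) there is a labelling satisfying all new
constraints. Evaluating each copy at the label of its vertex gives $\sX\to\sA\to\sD$.

Conversely, a homomorphism $\sX\to\sD$ gives homomorphisms $f_z\colon\sA^{L_z}\to\sD$ with
$f_v=f_u^\Pi$ for every constraint. By~(iii), $\Pi(\Lambda(f_u))$ meets $\Lambda(f_v)$ for at
least half of the constraints. Label each vertex $z$ by a random element of $\Lambda(f_z)$,
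or arbitrarily if this list is empty. In expectation, this satisfies a fraction of at least
$1/(2M^2)$ of the constraints. By~(ii), the original game has value greater than $\delta$.
\qed

\subsection{Proof of Lemma~\ref{lem:regularity}}\label{app:regularity}
For $T\subseteq N\setminus W$ and $x\sim\mu^W$, orthogonality gives
\begin{equation}\label{eq:restriction}
\E_x\big\|(f|_x)_T\big\|_2^2=\sum_{T'\setminus W=T}\|f_{T'}\|_2^2 .
\end{equation}

(1) Define $\Phi(W):=\sum_{T\subseteq N}2^{-|T\setminus W|}\|f_T\|_2^2\in[0,1]$, and start
with $W=\emptyset$. Suppose that $f|_x$ fails to be $\ell$-regular with probability greater
than $\delta$. For each such $x$, choose $i(x)$ with
$\Inf^{\leq\ell}_{i(x)}(f|_x)>1/\ell$, and let $W'$ be $W$ together with all $i(x)$.
By~\eqref{eq:restriction},
\[
\Phi(W')-\Phi(W)
=\E_x\sum_{T\subseteq N\setminus W}\big(2^{-|T\setminus W'|}-2^{-|T|}\big)
\big\|(f|_x)_T\big\|_2^2\geq\frac{\delta}{2^\ell\ell}.
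\]
Replace $W$ by $W'$ and repeat. The process stops after at most $2^\ell\ell/\delta$ steps. As
$|W'|\leq|W|+|\Sigma|^{|W|}$, the size of the final set is bounded independently of $f$ and
$N$.

(2) Let $\beta$ be the least positive mass of $\mu$, so that $x$ has mass at least $\beta^b$.
Let $\ell'\geq\ell+b$. For $i\notin W$, equation~\eqref{eq:restriction} gives
$\Inf_i^{\leq\ell}(f|_x)\leq\beta^{-b}\Inf_i^{\leq\ell+b}(f)\leq\beta^{-b}/\ell'$. Similarly,
\eqref{eq:conditioning} with $J=\emptyset$ gives
$(\E f|_x-\E f)^2\leq\beta^{-b}b/\ell'$. Both bounds tend to $0$ as $\ell'$ grows. \qed

\subsection{Proof of Lemma~\ref{lem:gauss}}\label{app:gauss}
For each $j\in[q]$, fix an orthonormal basis $1,\chi_{j,1},\chi_{j,2},\dots$ for the $j$-th
marginal of $\rho$. Let $\Gamma$ be the covariance matrix of all the variables
$\chi_{j,a}(x_j)$ under $\rho$. Its diagonal blocks are identity matrices, and non-degeneracy
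says that it is positive definite. Let $p\in(0,1)$ be a lower bound on its eigenvalues. Each
off-diagonal block then has operator norm at most $1-p$.

Let $Q_j$ be the polynomial of $f_j$, and let $\gamma,\eta>0$ be small. For $i\neq j$, the
components $(f_i)_T$ and $(f_j)_{T'}$ are uncorrelated unless $T=T'$, and
$|\E\,(f_i)_T(f_j)_T|\leq(1-p)^{|T|}\|(f_i)_T\|_2\|(f_j)_T\|_2$. By the Cauchy--Schwarz
inequality, passing from $Q_i,Q_j$ to $Q_i^{(\gamma)},Q_j^{(\gamma)}$ changes the expectation
of their product by at most
\[
\sup_{d\geq0}\,(1-p)^d\big(1-(1-\gamma)^{2d}\big)
\leq2\gamma\sup_{d\geq0}\,d(1-p)^d\leq2\gamma/p .
\]
Now replace the variables, independently for each coordinate in $N$, by centred Gaussians
with covariance matrix $\Gamma$. This preserves the means of the polynomials and the
expectations of products of two of them. Let $F_j$ be the truncation to $[0,1]$ of the
Gaussian evaluation of $Q_j^{(\gamma)}$. All these random variables have $L^2$-norm at most
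$1$. Hence, for large $\ell$, Theorem~\ref{thm:MOO} gives
\begin{equation}\label{eq:moments}
|\E F_j-\E f_j|\leq\eta,\qquad|\E F_iF_j-\E f_if_j|\leq2\eta+2\gamma/p\quad(i\neq j).
\end{equation}
Take $\eta\leq\varepsilon/2$. Since $F_j^p\geq F_j$, Theorem~\ref{thm:CDP} yields
\[
\E\prod_{j}F_j\geq\prod_j(\E F_j)^{1/p}\geq(\varepsilon/2)^{q/p}=:2c .
\]
For $q=2$, the claim follows from~\eqref{eq:moments} once $\gamma$ and $\eta$ are small
enough. For $q=3$, we use the identity
\[
t_1t_2t_3+(1-t_1)(1-t_2)(1-t_3)=1-\sum_jt_j+\sum_{i<j}t_it_j .
\]
For $t_j=f_j$, its expectation is $\Prob(f_1=f_2=f_3)$. For $t_j=F_j$, its expectation is at
least $2c$. The right-hand side only involves the moments in~\eqref{eq:moments}, so the two
expectations differ by at most $9\eta+6\gamma/p$. This is at most $c$ for small $\gamma$ and
$\eta$. \qed

\end{document}
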